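\documentclass[12pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\M{{\mathcal M}}

\title{A Short Proof of the Hardy Space Endpoint\\ for Lacunary Dilation Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dilate a smooth density on a compact hypersurface by the powers of an expansive matrix $A$. LaVictoire's theorem states that the resulting maximal operator maps the Hardy space of $A$ to weak $L^1$, provided the Gaussian curvature has no zero of infinite order. We give a short, self-contained proof. In place of the Whitney decomposition and the two-parameter stopping time, each atom in turn claims a set of prescribed measure, in the manner of Nazarov, Treil and Volberg.
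\end{abstract}

Let $d\geq2$, and let $A$ be a real $d\times d$ matrix with every eigenvalue outside the closed unit disc. Let $M\subset\R^d$ be a compact smooth hypersurface whose Gaussian curvature has no zero of infinite order, and let $\mu$ be a smooth density on $M$. Write $\mu_k$ for the image of $\mu$ under $A^k$, and put
\[
\M f(x)=\sup_{k\in\Z}|\mu_k*f(x)|=\sup_{k\in\Z}\Big|\int f(x-A^ky)\,d\mu(y)\Big|.
\]

This operator is bounded on $L^p$ for $p>1$. At $p=1$, Christ \cite{MC} proved bounds from a Hardy space to $L^{1,\infty}$ for the sphere with isotropic dilations and for the parabola with parabolic dilations. The second case rests on a two-parameter stopping time; an abstract relative of it appears in \cite[Lemma 3.1]{ST}. Seeger, Tao and Wright \cite{STW} obtained a weak $L\log\log L$ inequality under the present curvature hypothesis.

For $A=2I$, Heo \cite{Heo} proved the Hardy space bound under the same hypothesis, and Seeger and Wright \cite{SW} gave a short proof of a more general isotropic theorem. LaVictoire \cite{LaV} treated all $A$ by extending Christ's stopping time, and we know of no other proof of his result:

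\begin{theorem}\label{main}
For $A$, $M$ and $\mu$ as above, there is a constant $C$ such that
\[
|\{x:\M f(x)>\alpha\}|\leq C\alpha^{-1}\|f\|_{H^1_A}\qquad\text{for all }f\in H^1_A(\R^d)\text{ and }\alpha>0.
\]
\end{theorem}

We keep Christ's scheme of an exceptional set followed by an $L^2$ estimate, and simplify it in two ways. First, we build the exceptional set by a device that Nazarov, Treil and Volberg \cite{NTV} applied to balls around point masses. It needs no grid, no Whitney decomposition and no ordering of the scales, and it gives a packing inequality for \emph{every} compact set. As a result, one integral replaces the cases of the $L^2$ estimate in \cite{LaV} (two ranges of distances for $s=0$, three for $s>0$). Second, we let the discarded part of $M$ depend on the atom. Small curvature and near-tangency are then removed together, as a sublevel set of one function, and the Jordan form of $A$ plays no role. Apart from basic analysis, we quote only the one-variable sublevel set estimate (\ref{sublevel}).

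\begin{definition}
An \emph{atom} on a closed ellipsoid $Q$ is a Borel function $a$ that vanishes off $Q$ and satisfies $|a|\leq|Q|^{-1}$ and $\int a=0$. The space $H^1_A$ consists of the sums $f=\sum_i\lambda_ia_i$ with $\lambda_i>0$ and $\sum_i\lambda_i<\infty$, where $a_i$ is an atom on
\begin{equation}\label{Q}
Q_i=c_i+A^{\tau_i}B(0,1),\qquad c_i\in\R^d,\quad\tau_i\in\Z.
\end{equation}
The norm of $f$ is the infimum of $\sum_i\lambda_i$. Here $B(x,t)$ denotes a closed Euclidean ball.
\end{definition}

The mean-zero atoms of \cite{LaV} live on translates of $A^k[0,1]^d$. Each such set lies in an ellipsoid (\ref{Q}) of comparable volume, so those atoms are bounded multiples of ours.

All that we need to know about $A$ is that, by the spectral radius formula, there are $C_0\geq1$ and $0<\theta<1$ with
\begin{equation}\label{contract}
\|A^{-j}\|\leq C_0\theta^j\qquad(j\geq0).
\end{equation}
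Orthogonal changes of coordinates preserve the hypotheses. By a finite partition of unity we may therefore assume that
\[
\langle\mu,f\rangle=\int_{\R^{d-1}}f(\Gamma(y))\chi(y)\,dy,\qquad\Gamma(y)=(y,\psi(y)),\qquad M=\Gamma(Z),
\]
where $\psi\in C_c^\infty(\R^{d-1})$ is real, $\chi$ is supported in the compact set $Z$, and $\det\psi''$ has no zero of infinite order in $Z$. We use only that $\chi$ is bounded and $\|\chi(\cdot+h)-\chi\|_1\lesssim|h|$, so the density may also be cut off sharply at a smooth boundary. Implicit constants depend only on $A$, $\psi$, $\chi$ and $Z$.

\section{Exceptional Set Construction}

For a compact set $U\subset\R^d$ and $k\in\Z$, define the tendril
\[
T_k(U)=U+\bigcup_{j\leq k}A^jM.
\]

\begin{lemma}\label{volume}
For $x\in\R^d$, $t>0$ and integers $s\geq0$, we have $|T_{-s}(B(x,t))|\lesssim t(\theta^s+t)^{d-1}$.
\end{lemma}

\begin{proof}
Consider the sets $A^{-j}M$ with $j\geq s$. Those with $\theta^j\leq t$ lie in $B(0,Ct)$, so together they contribute $O(t^d)$. If $\theta^j>t$, cover $Z$ by $O((\theta^j/t)^{d-1})$ balls of radius $t\theta^{-j}$. By (\ref{contract}), $A^{-j}\Gamma$ maps each of these into a ball of radius $O(t)$. Hence $|B(x,t)+A^{-j}M|\lesssim t\theta^{j(d-1)}$, and we sum over $j\geq s$.
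\end{proof}

The next lemma takes the place of both decompositions in \cite{LaV}. The atoms are taken in any order, and each fills the unclaimed part of its tendril, scale by scale, until it has claimed measure $\lambda_i/\alpha$.

\begin{lemma}\label{claim}
Let $\alpha>0$, let $Q_1,\dots,Q_n$ be ellipsoids of the form (\ref{Q}), and let $\lambda_1,\dots,\lambda_n>0$. There are a measurable set $E$ and $\kappa_i\in\Z\cup\{\infty\}$, with $\kappa_i\geq\tau_i$, such that
\begin{enumerate}[(i)]
\item $|E|\leq\alpha^{-1}\sum_i\lambda_i$;
\item $Q_i+A^kM\subset E$ whenever $\tau_i\leq k<\kappa_i$;
\item for every compact $U\subset\R^d$ and every $k\in\Z$,
\[
\sum_{i:\ Q_i\subset U,\ \kappa_i\leq k}\lambda_i\leq\alpha|T_k(U)|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We choose disjoint measurable sets $E_1,\dots,E_n$ in turn. Given $E_1,\dots,E_{i-1}$, let
\[
S(k)=\Big(\bigcup_{\tau_i\leq j<k}(Q_i+A^jM)\Big)\setminus(E_1\cup\dots\cup E_{i-1}),\qquad k\geq\tau_i.
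\]
These sets increase with $k$, and $S(\tau_i)$ is empty. If they all have measure at most $\lambda_i/\alpha$, let $E_i$ be their union and put $\kappa_i=\infty$. Otherwise let $\kappa_i$ be the last $k$ with $|S(k)|\leq\lambda_i/\alpha$. Since Lebesgue measure is nonatomic, we can choose $E_i$ with
\[
S(\kappa_i)\subset E_i\subset S(\kappa_i+1),\qquad|E_i|=\lambda_i/\alpha.
\]
Then $E=\bigcup_iE_i$ satisfies (i) and (ii). For the indices $i$ in (iii), the $E_i$ are disjoint subsets of $T_k(U)$ with $\lambda_i=\alpha|E_i|$. This proves (iii).
\end{proof}

\section{Proof of Main Theorem}

We first cut $\mu$ into small pieces. Fix a smooth $\phi\geq0$ of integral $1$, supported in the open unit ball of $\R^{d-1}$. For a parameter $0<\delta\leq1$, let $\phi_\delta=\delta^{1-d}\phi(\cdot/\delta)$, and define probability measures $\nu_z$, $z\in Z$, by
\[
\langle\nu_z,f\rangle=\int f(\Gamma(y))\,\phi_\delta(y-z)\,dy.
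\]
Let $\tilde\nu_z$ be the reflection of $\nu_z$ in the origin, and put $N=d+6$. The following is a crude form of \cite[Lemma 2.5]{STW}. We can afford to lose any fixed power of $\delta$, which keeps the proof short.

\begin{lemma}\label{kernel}
Suppose that
\begin{equation}\label{curved}
|\nabla\psi(y)-\nabla\psi(y')|\geq\delta|y-y'|\qquad\text{for }y,y'\in B(z,\delta).
\end{equation}
Then $\nu_z*\tilde\nu_z$ has a density $K\in C^1(\R^d\setminus\{0\})$, and $|\nabla K(x)|\lesssim\delta^{-N}|x|^{-2}$.
\end{lemma}

\begin{proof}
Put $F_h(y)=\psi(y+h)-\psi(y)$ and $W_h(y)=\phi_\delta(y+h-z)\phi_\delta(y-z)$, so that
\[
\langle\nu_z*\tilde\nu_z,f\rangle=\iint f(h,F_h(y))\,W_h(y)\,dy\,dh.
\]
Only $0<|h|\leq2$ matters. The image of $W_h(y)\,dy$ under $F_h$ has Fourier transform
\[
I(h,\xi)=\int e^{-i\xi F_h(y)}W_h(y)\,dy,\qquad\xi\in\R.
\]
The $y$-derivatives of $F_h/|h|$ are bounded uniformly in $h$, and by (\ref{curved}) its gradient has length at least $\delta$ on the support of $W_h$. There, the derivatives of order $m$ of the vector field $\nabla F_h/|\nabla F_h|^2$ are $O(|h|^{-1}\delta^{-1-m})$. Each integration by parts along this field therefore multiplies the trivial bound $|I|\lesssim\delta^{1-d}$ by $O(\delta^{-2}|\xi|^{-1}|h|^{-1})$. Applying $\nabla_h$ to $I$ replaces the amplitude by $\nabla_hW_h-i\xi\nabla\psi(y+h)W_h$, which costs $O(\delta^{-1}+|\xi|)$. Integrating by parts three times when $|\xi||h|>1$, we find
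\[
(1+|\xi|)|I|+|\nabla_hI|\lesssim\delta^{-N}(1+|\xi|)(1+|\xi||h|)^{-3}.
\]
By Fourier inversion the density is $K(h,t)=\frac1{2\pi}\int e^{it\xi}I(h,\xi)\,d\xi$. It is $C^1$ for $h\neq0$, with $|\nabla K(h,t)|\lesssim\delta^{-N}|h|^{-2}$. Finally $|F_h|\leq C|h|$, so $K$ vanishes for $|t|>C|h|$, and the lemma follows.
\end{proof}

We want the pieces to be both curved and transverse to a given direction. One function detects both properties.

\begin{definition}
For a unit vector $v=(v',v_d)\in\R^{d-1}\times\R$, let
\[
p_v=v_d-v'\cdot\nabla\psi,\qquad P_v=p_v\det\psi'',
\]
and, with a constant $L$ to be fixed in a moment,
\[
Z_v=\{z\in Z:|P_v(z)|\geq L\delta\},\qquad\mu^v=\int_{Z_v}\chi(z)\,\nu_z\,dz.
\]
\end{definition}

Let $z\in Z_v$. Since $p_v$ and $\psi''$ are bounded, both $|p_v(z)|$ and the least singular value of $\psi''(z)$ are at least $cL\delta$. On $B(z,\delta)$, both $p_v$ and $\psi''$ vary by at most $C\delta$. Here $c$ and $C$ depend only on $\psi$. Taking $L=(C+1)/c$, we obtain:
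\begin{equation}\label{good}
\text{if }z\in Z_v,\text{ then (\ref{curved}) holds and }|p_v|\geq\delta\text{ on }B(z,\delta).
\end{equation}
The rest of $\mu$ has small total variation.

\begin{lemma}\label{small}
There is $0<\eta\leq1$ such that $\|\mu-\mu^v\|\lesssim\delta^\eta$ for all $v$ and $\delta$.
\end{lemma}

\begin{proof}
We have
\[
\|\mu-\mu^v\|\leq\|\chi-\chi*\phi_\delta\|_1+\|\chi\|_\infty|Z\setminus Z_v|,
\]
and the first term is $O(\delta)$. To bound the second, we claim that $p_v$ has no zero of infinite order in $Z$. If $v'=0$, then $p_v=\pm1$. If $v'\neq0$, the identity
\[
(\det\psi'')\,v'=\operatorname{adj}(\psi'')\,\psi''v'=-\operatorname{adj}(\psi'')\nabla p_v
\]
shows that such a zero would also be a zero of infinite order of $\det\psi''$. This proves the claim, and so the product $P_v$ has a nonzero Taylor series at every point of $Z$.

Given $z_0\in Z$ and a unit vector $v_0$, there are thus a direction $e$, an integer $m\geq0$ and $c>0$ such that $|\partial_e^mP_v|\geq c$ on a ball about $z_0$, for all $v$ near $v_0$. We use the classical estimate (see \cite{CCW}) that if $m\geq1$ and $u$ is a smooth real function with $|u^{(m)}|\geq c$ on an interval $J$, then
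\begin{equation}\label{sublevel}
|\{x\in J:|u(x)|\leq t\}|\leq C_m(t/c)^{1/m}\qquad(t>0).
\end{equation}
Applied on lines parallel to $e$, it shows that $\{|P_v|<L\delta\}$ meets the ball in measure $O(\delta^{1/m})$. If $m=0$, the intersection is empty unless $\delta>c/L$, so its measure is $O(\delta)$. The lemma follows by compactness of $Z\times S^{d-1}$.
\end{proof}

These two lemmas lead to the following estimate at a single scale, in which the dilations no longer appear. We prove it in Section \ref{onescale}.

\begin{lemma}\label{single}
There is $\gamma>0$ with the following property. Let $0<\epsilon\leq1$ and $\beta>0$. Let $a_i$ be finitely many atoms on arbitrary ellipsoids $Q_i$ whose semi-axes are at most $C_0\epsilon$, and let $\lambda_i>0$ satisfy
\begin{equation}\label{packing}
\sum_{i:\ Q_i\subset B(x,t)}\lambda_i\leq\beta\,t(\epsilon+t)^{d-1}\qquad(x\in\R^d,\ t>0).
\end{equation}
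Then $\mu*\sum_i\lambda_ia_i=g+b$, where $\|g\|_2^2\lesssim\epsilon^\gamma\beta\sum_i\lambda_i$ and $\|b\|_1\lesssim\epsilon^\gamma\sum_i\lambda_i$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f=\sum_i\lambda_ia_i$ be as in the definition of $H^1_A$, and put $\Lambda=\sum_i\lambda_i$. Each series $\sum_i\lambda_i\,\mu_k*a_i$ converges absolutely almost everywhere, so $\M f$ is almost everywhere at most the lower limit of the maximal functions of the partial sums. By Fatou's lemma we may assume that the sum is finite.

Take $E$ and $\kappa_i$ from Lemma \ref{claim}, and for $l\in\Z$ write
\[
f_l=\sum_{\kappa_i=l}\lambda_ia_i,\qquad\Lambda_l=\sum_{\kappa_i=l}\lambda_i.
\]
By (ii), $\mu_k*a_i$ vanishes off $E$ when $\tau_i\leq k<\kappa_i$. Therefore, off $E$,
\begin{equation}\label{split}
\M f\leq\sum_i\lambda_i\sup_{k<\tau_i}|\mu_k*a_i|+\sum_{s\geq0}\sup_k|\mu_k*f_{k-s}|.
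\end{equation}
For $k<\tau_i$, the function $\mu_k*a_i$ is bounded by $\|\mu\||Q_i|^{-1}$, and by (\ref{contract}) it is supported in $c_i+A^{\tau_i}B(0,C)$. So the first sum in (\ref{split}) has $L^1$ norm $O(\Lambda)$.

For the second sum, fix $k$ and $s$, and rescale by $Du(x)=|\det A|^ku(A^kx)$. Then
\[
D(\mu_k*u)=\mu*Du,\qquad\|Du\|_1=\|u\|_1,\qquad\|Du\|_2^2=|\det A|^k\|u\|_2^2.
\]
If $\kappa_i=k-s$, then $Da_i$ is an atom on $A^{-k}Q_i$. Since $\tau_i\leq k-s$, the semi-axes of this ellipsoid are at most $\|A^{\tau_i-k}\|\leq C_0\theta^s$. Property (iii) with $U=A^kB(x,t)$ and Lemma \ref{volume} give
\[
\sum_{\substack{\kappa_i=k-s\\ A^{-k}Q_i\subset B(x,t)}}\lambda_i\leq\alpha|T_{k-s}(U)|=\alpha|\det A|^k\,|T_{-s}(B(x,t))|\lesssim\alpha|\det A|^k\,t(\theta^s+t)^{d-1}.
\]
Thus Lemma \ref{single} applies with $\epsilon=\theta^s$ and $\beta=C\alpha|\det A|^k$. Undoing the rescaling, we get
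\[
\mu_k*f_{k-s}=g_{k,s}+b_{k,s},\qquad\|g_{k,s}\|_2^2\lesssim\theta^{\gamma s}\alpha\Lambda_{k-s},\qquad\|b_{k,s}\|_1\lesssim\theta^{\gamma s}\Lambda_{k-s}.
\]
The second sum in (\ref{split}) is at most
\[
\sum_{s\geq0}\Big(\sum_k|g_{k,s}|^2\Big)^{1/2}+\sum_{s\geq0}\sum_k|b_{k,s}|.
\]
Since $\sum_k\Lambda_{k-s}\leq\Lambda$, the first of these functions has $L^2$ norm $O((\alpha\Lambda)^{1/2})$ and the second has $L^1$ norm $O(\Lambda)$. Chebyshev's inequality and (i) now give $|\{\M f>\alpha\}|\lesssim\Lambda/\alpha$.
\end{proof}

\subsection{Proof for a single scale}\label{onescale}

In the setting of Lemma \ref{single}, let $c_i$ be the center of $Q_i$. Let $r_i\leq C_0\epsilon$ be the length of a longest semi-axis, and $v_i$ a unit vector along it. Write $\rho_{ij}=r_i+|c_i-c_j|$.

\begin{lemma}\label{pair}
If $z\in Z_{v_i}$ and $r_j\leq r_i$, then
\[
|\langle\nu_z*a_i,\nu_z*a_j\rangle|\lesssim\delta^{-N}r_i\,\rho_{ij}^{-2}.
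\]
\end{lemma}

\begin{proof}
Suppose first that $|c_i-c_j|>4r_i$, so that $Q_i$ and $Q_j$ are at distance at least $\rho_{ij}/3$. By (\ref{good}), Lemma \ref{kernel} applies. Since $\int a_i=0$, the inner product equals
\begin{equation}\label{cancel}
\iint\big(K(x-y)-K(x-c_i)\big)\,a_i(y)\,\overline{a_j(x)}\,dy\,dx.
\end{equation}
By the mean value theorem, the difference is $O(\delta^{-N}r_i\rho_{ij}^{-2})$ for $y\in Q_i$ and $x\in Q_j$. This suffices, as atoms have $L^1$ norm at most $1$.

Otherwise $\rho_{ij}\leq5r_i$. Since $\|\nu_z*a_j\|_1\leq1$, it is enough to show that $\|\nu_z*a_i\|_\infty\lesssim\delta^{-d}r_i^{-1}$. Write $v=v_i$, and consider the map
\[
\Phi(y,t)=\Gamma(y)+tv\qquad\text{on }B(z,\delta)\times\R.
\]
Its Jacobian determinant is $p_v(y)$, and $|p_v(y)|\geq\delta$ by (\ref{good}). It is also injective. Indeed, if $\Gamma(y_1)-\Gamma(y_2)=tv$ with $t\neq0$, then $y_1-y_2=tv'$ and
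\[
tv_d=\psi(y_1)-\psi(y_2)=tv'\cdot\nabla\psi(y)
\]
for some $y$ on the segment from $y_1$ to $y_2$. This would give $p_v(y)=0$.

Fix $x$, and let $Y=\{y\in B(z,\delta):x-\Gamma(y)\in Q_i\}$. The set $Q_i-c_i$ is convex and symmetric, and it contains $tv$ for $|t|\leq r_i$. Hence $\Phi$ maps $Y\times[-r_i,r_i]$ into a translate of $2(Q_i-c_i)$. Comparing volumes gives $2r_i\delta|Y|\leq2^d|Q_i|$, and so
\[
|\nu_z*a_i(x)|\leq\|\phi_\delta\|_\infty\,|Y|\,|Q_i|^{-1}\lesssim\delta^{-d}r_i^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{single}]
Take $\delta=\epsilon^{1/(4N)}$, and set
\[
g=\sum_i\lambda_i\,\mu^{v_i}*a_i,\qquad b=\sum_i\lambda_i\,(\mu-\mu^{v_i})*a_i.
\]
Lemma \ref{small} gives $\|b\|_1\lesssim\delta^\eta\sum_i\lambda_i$. By the definition of $\mu^v$,
\[
g=\int_Z\chi(z)\,g_z\,dz,\qquad\text{where}\quad g_z=\sum_{i:\ z\in Z_{v_i}}\lambda_i\,\nu_z*a_i.
\]
The ellipsoids and the support of $\nu_z$ have diameter $O(1)$. So there is a constant $R\geq C_0$ such that $\langle\nu_z*a_i,\nu_z*a_j\rangle=0$ when $\rho_{ij}>R$. Expanding the square, and using symmetry in $i,j$ and Lemma \ref{pair}, we get
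\[
\|g_z\|_2^2\lesssim\delta^{-N}\sum_i\lambda_i\sum_{j:\ r_j\leq r_i,\ \rho_{ij}\leq R}\lambda_j\,r_i\,\rho_{ij}^{-2}.
\]
Now $\rho^{-2}=\frac83\int_\rho^{2\rho}t^{-3}\,dt$, and each $Q_j$ in the inner sum lies in $B(c_i,t)$ once $t\geq\rho_{ij}$. By (\ref{packing}) and $d\geq2$, the inner sum is therefore at most
\[
\frac83\,\beta r_i\int_{r_i}^{2R}\frac{(\epsilon+t)^{d-1}}{t^2}\,dt\lesssim\beta r_i\int_{r_i}^{2R}\frac{\epsilon+t}{t^2}\,dt\leq\beta\Big(\epsilon+r_i\log\frac{2R}{r_i}\Big)\lesssim\beta\epsilon^{1/2}.
\]
Since $\delta^{-N}=\epsilon^{-1/4}$, we have $\|g_z\|_2^2\lesssim\epsilon^{1/4}\beta\sum_i\lambda_i$ uniformly in $z$. Minkowski's inequality gives the same bound for $\|g\|_2^2$. The lemma follows with $\gamma=\eta/(4N)$.
\end{proof}

\begin{remark}
The condition $\int a_i=0$ was used only in (\ref{cancel}). According to a recent preprint of Lai and Liu \cite{LL}, it cannot be dropped: $\M$ fails to be of weak type $(1,1)$ already for the sphere and $A=2I$.
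\end{remark}

\section*{Acknowledgments}

Tendrils, and the $L^2$ argument through the regularity of $\mu*\tilde\mu$, are due to Christ \cite{MC}. Localizing the measure and discarding the nearly flat pieces in $L^1$ comes from \cite{STW} and \cite{Heo}. The idea of also discarding the pieces that are nearly tangent to the long direction of an atom is LaVictoire's \cite{LaV}. Lemma \ref{claim} adapts to tendrils the construction of disjoint sets in the weak type proof of \cite{NTV}.

\begin{thebibliography}{9}

\bibitem{CCW} A. Carbery, M. Christ and J. Wright, Multidimensional van der Corput and sublevel set estimates, \emph{J. Amer. Math. Soc.} 12 (1999), 981--1015.

\bibitem{MC} M. Christ, Weak type $(1,1)$ bounds for rough operators, \emph{Ann. of Math. (2)} 128 (1988), 19--42.

\bibitem{Heo} Y. Heo, Weak type estimates for some maximal operators on Hardy spaces, \emph{Math. Nachr.} 280 (2007), 281--289.

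\bibitem{LL} X. Lai and S. Liu, Failure of weak type $(1,1)$ for the lacunary spherical maximal operator, preprint, arXiv:2612.26394 (2026).

\bibitem{LaV} P. LaVictoire, Maximal functions for lacunary dilation structures, preprint, arXiv:1210.7379 (2012).

\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces, \emph{Internat. Math. Res. Notices} 1998, no. 9, 463--487; arXiv:math/9711210.

\bibitem{ST} A. Seeger and T. Tao, Sharp Lorentz space estimates for rough operators, \emph{Math. Ann.} 320 (2001), 381--415.

\bibitem{STW} A. Seeger, T. Tao and J. Wright, Singular maximal functions and Radon transforms near $L^1$, \emph{Amer. J. Math.} 126 (2004), 607--647.

\bibitem{SW} A. Seeger and J. Wright, Problems on averages and lacunary maximal functions, \emph{Banach Center Publ.} 95 (2011), 235--250.

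\end{thebibliography}

\end{document}
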